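\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{The Optimal Exponent in Sensitivity and Proximity\\ for Exact Matroid Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let the elements of a matroid have weights in $\{-\Delta,\dots,\Delta\}^m$. Eisenbrand, Rohwedder and W\c{e}grzycki proved that if some basis attains a target weight, then one does so within distance $(2m\Delta)^{13m}$ of any vertex of the linear relaxation. We show that for every fixed $m$ the correct bound is $\Delta^{m+o(1)}$, and we determine the exponents of the sensitivity bound as well. We also find a minimum-cost basis of a given weight in time $2^{O(\Delta)^m}n^{O(1)}$. For fixed $m$ this is optimal in the oracle model, up to the constant in the exponent.
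\end{abstract}

\section{Introduction}

In the exact basis problem we are given a matroid $M$ on a set $E$ of $n$ elements, weights $W(e)\in\{-\Delta,\dots,\Delta\}^m$ and a target $b\in\Z^m$, and we look for a basis $A$ with $W(A)=\sum_{e\in A}W(e)=b$. Two distances govern the search. \emph{Proximity} is the distance from a vertex of the linear relaxation to the nearest exact basis. \emph{Sensitivity} is the same distance measured from a basis whose weight is close to $b$.

For partition matroids the problem contains integer programming with $m$ equations and bounded variables. For such programs Eisenbrand and Weismantel~\cite{EW} obtained the proximity bound $m(2m\Delta+1)^m$ from the Steinitz lemma, and the exponent $m$ cannot be lowered. Their argument applies an interval of exchanges independently of the others, which a general matroid does not allow. Eisenbrand, Rohwedder and W\c{e}grzycki~\cite{ERW} gave the first bounds for all matroids: sensitivity $(2m\Delta)^{12m}$ per unit of change in the target (of order $\Delta^5$ for $m=1$), and proximity $(2m\Delta)^{13m}$. They deduced an algorithm with running time $\Delta^{O(\Delta)^m}n^{O(1)}$. Pseudopolynomial time is impossible in the oracle model~\cite{DKS}.

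For weights in a finite abelian group, Liu, Oki and Xu~\cite{LOX} recently proved that the number of exchanges needed is less than the order of the group. Over $\Z^m$ their theorem gives the number of attainable weights, which grows with $n$. This leaves the following question.
\begin{quote}
Is the exponent of $\Delta$ for arbitrary matroids the same as for integer programs?
\end{quote}
We show that it is.

\subsection{Our contribution}

We write $A\oplus B$ for the symmetric difference, $\chi(A)$ for the characteristic vector and $P_B(M)$ for the base polytope.

\begin{theorem}[Sensitivity]\label{thm:sens}
For all $m$ and $\eps>0$ there is a constant $C$ with the following property. For any bases $A,B$ there is a basis $A'$ with $W(A')=W(A)$ and
\[
|A'\oplus B|\le C\bigl(\Delta^{m+\eps}+\Delta^{m-1}\|W(A)-W(B)\|_1\bigr).
\]
\end{theorem}

\begin{theorem}[Proximity]\label{thm:prox}
For all $m$ and $\eps>0$ there is a constant $C$ with the following property. For any basis $A$ and any vertex $x^*$ of $\{x\in P_B(M):Wx=W(A)\}$ there is a basis $A'$ with $W(A')=W(A)$ and
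\[
\|x^*-\chi(A')\|_1\le C\Delta^{m+\eps}.
\]
\end{theorem}

The exponents $m$ and $m-1$ are best possible, see Section~\ref{sec:lower}. One ingredient of the proof, Proposition~\ref{prop:lag}, holds with costs and without $\eps$. It says that a cheapest exact basis is within $O(m\Delta)^m$ exchanges of a basis that is optimal for a Lagrangian cost. This already gives the following algorithm.

\begin{theorem}\label{thm:alg}
Let $N=(2\Delta+1)^m$. Given an independence oracle and integer costs, a cheapest basis of weight $b$ can be found, if one exists, in deterministic time $2^{O(Nm\log 2m)}=2^{O(\Delta)^m}$ times a polynomial in the input size. Deciding existence requires $2^{N-O(m\log N)}$ oracle calls.
\end{theorem}

We do not know whether the factor $\Delta^\eps$ can be removed, and we do not prove Theorems~\ref{thm:sens} and~\ref{thm:prox} for the version with costs. We have not optimized the dependence of $C$ on $m$.

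\subsection{Techniques}

We argue by induction over quotients of $\Z^m$. If the nearest exact basis is far away, then close to the target there are many exchanges that can be made independently and in both directions. We call this a \emph{box}. A box corrects every small error in some subgroup $\Lambda$, and the induction hypothesis corrects the weight modulo $\Lambda$.

The difficulty is that the second correction can destroy the box, because one exchange can block a great many others. We therefore start it at a random corner of the box and then minimize a random cost. If the minimizer stays near the corner, then Proposition~\ref{prop:lag} and a union bound over the multipliers show that most of the box has survived. If it moves away, then we obtain a new box on a much sparser random set of weights. The new box is smaller, but its exchanges are more varied by about the same factor. This can happen only a bounded number of times.

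The reduction to a minor with a unique exact basis and the use of matroid intersection come from~\cite{ERW}. The sets $S_a$ of Section~\ref{sec:lag} are those of Liu, Oki and Xu~\cite{LOX}, who combine them with the Kemperman--Scherk theorem. We replace that theorem by a local version based on the Steinitz lemma.

\section{Preliminaries}\label{sec:prelim}

We write $\rk$ and $\spn$ for the rank and closure of a matroid, and $\rk(X\mid Y)=\rk(X\cup Y)-\rk(Y)$. For an order $\prec$, the set $X_{\prec a}$ consists of the elements of $X$ that precede $a$.

An \emph{integral base polytope} is a set $\{x\in\R^V: x(U)\le f(U)\text{ for all }U,\ x(V)=f(V)\}$ with $f$ integer and submodular and $f(\emptyset)=0$. The \emph{slack} of $U$ at $x$ is $f(U)-x(U)$. We use the following standard facts, see~\cite{Sch}.
\begin{enumerate}[(F1)]
\item If $A,B$ are bases and $B\setminus A$ is partitioned into sets $Y_i$, then $A\setminus B$ can be partitioned into sets $X_i$ such that each $(A\setminus X_i)\cup Y_i$ is a basis~\cite{GM}.
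\item Integral base polytopes are closed under Minkowski sums, nonempty intersections with integer boxes, and summing groups of coordinates. Faces of $P_B(M)$ are matroid base polytopes, and edges correspond to single exchanges.
\item For an integer $\tau\ge0$, the points of an integral base polytope at which every nonempty proper subset has slack at least $\tau$ form an integral base polytope, if there are any~\cite{Fuj}.
\item For an integral base polytope $P\subseteq\R^V_{\ge0}$, take sufficiently many copies of each $\alpha\in V$. The sets of copies whose count vector lies in $P$ are the bases of a matroid, the \emph{copy matroid} of $P$. The set of all copies of $U\subseteq V$ has rank $f(U)$.
\end{enumerate}

\begin{lemma}[cf.~\cite{LOX}]\label{lem:star}
Let $A$ be a basis ordered by $\prec$, and let $X\subseteq A$. For $a\in X$ let $C_a\subseteq E\setminus A$ satisfy $a\in\spn(A_{\prec a}\cup C_a)$. Then there are distinct $b_a\in C_a$ such that $(A\setminus X)\cup\{b_a:a\in X\}$ is a basis.
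\end{lemma}
\begin{proof}
For $X'\subseteq X$, induction along $\prec$ shows that $(A\setminus X')\cup\bigcup_{a\in X'}C_a$ spans $A$. Hence $\bigcup_{a\in X'}C_a$ has rank at least $|X'|$ in $M/(A\setminus X)$. Rado's theorem gives an independent transversal.
\end{proof}

Let $K=[-2\Delta,2\Delta]^m$, and call its integer points \emph{moves}. A group $\Gamma$ is \emph{admissible} if it is the quotient of $\Z^m$ by a subgroup generated by moves. We keep the names of weights and moves for their images in $\Gamma$, and the name $K$ for its image in $\Gamma_\R=\Gamma\otimes\R$. Statements such as $x\in\rho K$, as well as averages, linear forms and weights of fractional points, refer to $\Gamma_\R$. Let $D(\Gamma)$ be the largest finite index of a subgroup generated by $\operatorname{rank}\Gamma$ moves. Thus $D(\Z^m)\le(2\sqrt m\Delta)^m$.

\begin{lemma}\label{lem:det}
Let $\Gamma$ be admissible.
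\begin{enumerate}[i)]
\item At most $(2\rho+1)^mD(\Gamma)$ elements of $\Gamma$ lie in $\rho K$.
\item Let $\Lambda\le\Gamma$ be generated by moves, and let linearly independent moves $v_1,\dots,v_j$ generate a subgroup of finite index $\delta$ in $\Lambda$. Then $\delta D(\Gamma/\Lambda)\le D(\Gamma)$. If $\sum_i\theta_iv_i\in\rho K$, then $|\theta_i|\le\rho D(\Gamma)/(\delta D(\Gamma/\Lambda))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize the determinant on $\Gamma_\R$ so that its absolute value is the index. By multilinearity it is at most $D(\Gamma)$ on vectors from $K$.

For i), take moves that attain $D(\Gamma)$. By Cramer's rule, points of $\rho K$ have coordinates in $[-\rho,\rho]$ in this basis. So each of the $D(\Gamma)$ cosets contributes at most $(2\rho+1)^m$ elements. For ii), extend $v_1,\dots,v_j$ by moves that attain $D(\Gamma/\Lambda)$. The determinant is $\delta D(\Gamma/\Lambda)$, and Cramer's rule applies again.
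\end{proof}

\begin{lemma}[Rounding, cf.~\cite{ERW}]\label{lem:round}
Every vertex $x$ of a slice $\{x\in P_B(M):Wx=w\}$ is within $\ell_1$-distance $2m$ of a basis $B$ with $W(B)-w\in mK$. For every point $x$ of an integral base polytope with weighted coordinates, the polytope has an integer point $y$ with $\|y-x\|_\infty<1$ and $W(y-x)\in mK$.
\end{lemma}
\begin{proof}
The vertex lies on a face of dimension at most $m$. The dimension of a matroid base polytope is the number of elements minus the number of components, so at most $2m$ coordinates vary on this face. Take any of its vertices. For the second claim, intersect with $\lfloor x\rfloor\le y\le\lceil x\rceil$, which gives a translate of a matroid base polytope.
\end{proof}

For a cost $c$ and a linear form $\lambda$, put $c_\lambda(e)=c(e)+\lambda(W(e))$. We call $c$ \emph{generic} if it is injective and, for every $\lambda$, at most $2m$ elements take part in ties of $c_\lambda$. A forest of $m+1$ ties would give a nontrivial integer relation among the values of $c$. So an arbitrarily small perturbation makes a cost generic.

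\section{FPT Algorithm}\label{sec:alg}

The algorithm rests on the following statement, which is proved in Section~\ref{sec:lag}. We state it for a general group because we need this later. Let $E_\gamma$ be the set of elements of weight $\gamma$.

\begin{proposition}\label{prop:lag}
Let $W$ take values in a finitely generated abelian group $\Gamma'$ of rank at most $m$. Let $K'\subseteq\Gamma'_\R$ be a symmetric convex body that contains all differences of weights, and let $\Omega$ be the number of elements of $\Gamma'$ in $(4m+2)K'$. Let $c$ be generic, and let $A$ be a cheapest basis of weight $W(A)$. Then there is a $\lambda$ such that $c_\lambda$ has no ties and, in the order $\prec$ of increasing $c_\lambda$, the sets
\[
S_a=\{\gamma: a\in\spn((A\cup E_\gamma)_{\prec a})\}\qquad(a\in A)
\]
satisfy $\sum_a|S_a|\le2\Omega$.
\end{proposition}

The greedy basis of $A\cup E_\gamma$ omits exactly those $a\in A$ for which $\gamma\in S_a$. It adds equally many elements, so
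\begin{equation}\label{eq:new}
\bigl|\{e\notin A: e\notin\spn((A\cup E_{W(e)})_{\prec e})\}\bigr|\le2\Omega .
\end{equation}
In particular, the greedy basis $G$ of $M$ satisfies $|G\setminus A|\le2\Omega$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:alg}]
Add $(4m\Delta)^{-(m+2)i}$ to the cost of the $i$-th element. The relations above can be taken with coefficients at most $(m+1)(2m\Delta)^m$, so the new cost $c$ is generic. Its optima are optima for the original cost.

Let $A$ be the optimal exact basis, and apply Proposition~\ref{prop:lag} with $K'=K$. Then $\Omega=O(m)^mN$. The basis $G$ is the unique minimizer of $c$ over $\{x\in P_B(M):Wx=W(G)\}$, and $\|W(G)-b\|_\infty\le4\Delta\Omega$. So we find $G$ by solving this linear program for all such right-hand sides.

As in~\cite{ERW}, we then guess how many elements of each weight $A$ contains, and solve a weighted matroid intersection problem. These counts are within $\ell_1$-distance $4\Omega$ of those of $G$. This leaves at most $2^N\binom{N+4\Omega}{N}=2^{O(Nm\log2m)}$ guesses.
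\end{proof}

\section{From near-exact bases to sensitivity and proximity}

Theorems~\ref{thm:sens} and~\ref{thm:prox} reduce to the following statement, which is suited to induction.

\begin{theorem}\label{thm:core}
Let $0<\eps\le1$, let $\Delta$ be sufficiently large in terms of $m$ and $\eps$, and let $\Gamma$ be admissible. If bases $A,B$ satisfy $W(A)-W(B)\in mK$, then there is a basis $A'$ with $W(A')=W(A)$ in $\Gamma$ and
\[
|A'\oplus B|\le R(\Gamma):=\Delta^{\eps(1+\operatorname{rank}\Gamma)}D(\Gamma)^{1+\eps}.
\]
\end{theorem}

\begin{lemma}\label{lem:lp}
Let $A,B$ be bases with $w=W(A)-W(B)\in\rho K$. Some vertex of $\{x\in P_B(M):Wx=W(A)\}$ is within $\ell_1$-distance $2m\rho D(\Gamma)$ of $\chi(B)$. For $\Gamma=\Z^m$ the distance is also $O_m(\Delta^{m-1}\|w\|_1)$.
\end{lemma}
\begin{proof}
The function $d(x)=\|x-\chi(B)\|_1$ is affine on $P_B(M)$. Let $g(t)$ be its minimum subject to $Wx=W(B)+tw$, for $t\in[0,1]$. Each linear piece of $g$ lies in a lower face of the image of $P_B(M)$ under $(W,d)$. The edge directions of that face have the form $(s,\kappa)$ with $s$ a move and $|\kappa|\le2$. Hence $(w,g'(t))=\sum_i\theta_i(s_i,\kappa_i)$ with linearly independent moves $s_i$, and $g'(t)\le2\sum_i|\theta_i|$. Lemma~\ref{lem:det} gives $|\theta_i|\le\rho D(\Gamma)$. In $\Z^m$, Cramer's rule gives $|\theta_i|=O_m(\Delta^{m-1}\|w\|_1)$.
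\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sens} and~\ref{thm:prox}]
We may assume that $\Delta$ is large. Round the vertex of Lemma~\ref{lem:lp}, respectively $x^*$, by Lemma~\ref{lem:round}, and apply Theorem~\ref{thm:core}. Since $R(\Z^m)=O_m(\Delta^{m+(2m+1)\eps})$, it remains to rescale $\eps$.
\end{proof}

\section{Lagrangian proximity}\label{sec:lag}

The multiplier in Proposition~\ref{prop:lag} comes from a fixed point argument, which we will use twice.

\begin{lemma}\label{lem:fix}
Let $c$ be a generic cost on a finite set with weights in $\Gamma'$. Whenever $c_\lambda$ has no ties, let $F(\lambda)\in\Gamma'_\R$ be a vector that depends only on the order given by $c_\lambda$. Suppose that $\lambda(F(\lambda))$ is bounded above. Suppose also that two values of $F$ differ by an element of $\rho K'$ if their orders arise by breaking the ties of one and the same $c_\lambda$. Then some $\lambda$ without ties satisfies $F(\lambda)\in(\rho+1)K'$ and $\lambda(F(\lambda))\ge-1$.
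\end{lemma}
\begin{proof}
Identify linear forms with vectors. Let $\bar F(\lambda)$ be the convex hull of the values of $F$ on the open cells whose closure contains $\lambda$. This map is bounded and upper semicontinuous. By Kakutani's theorem, for each $t>0$ there is a $\lambda$ with $t\lambda\in\bar F(\lambda)$. Then $t\|\lambda\|^2$ is bounded independently of $t$, so $t\lambda\in K'$ for small $t$. Hence $F\in(\rho+1)K'$ on all adjacent cells. On one of them $\lambda(F)\ge0$. Move $\lambda$ slightly into that cell.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lag}]
Put $F(\lambda)=\sum_{a:S_a\ne\emptyset}(\avg S_a-W(a))$. If $\gamma\in S_a$, then an element of weight $\gamma$ precedes $a$. So $\lambda(F(\lambda))$ is bounded above. The set $S_a$ depends only on the set of predecessors of $a$, so Lemma~\ref{lem:fix} applies with $\rho=2m$. Fix the resulting $\lambda$.

Let $T_1,\dots,T_k$ be the nonempty sets $S_a-W(a)$. No nonempty selection of at most one vector from each $T_i$ sums to zero. Otherwise Lemma~\ref{lem:star} would give a basis of weight $W(A)$ with smaller $c_\lambda$, and hence smaller $c$.

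The Steinitz lemma~\cite{GS} says that vectors in $K'$ with sum zero can be ordered so that all partial sums lie in $mK'$. Add $2m+1$ vectors to the averages $\avg T_i$ to make the sum zero, order them, and delete the added vectors. So we may assume that all partial sums of the averages lie in $(3m+1)K'$.

Next we choose random $s_i\in T_i$ by the method of floating variables~\cite{BG}. Introduce the sets one at a time, each with the uniform distribution. Whenever $m+1$ distributions are not point masses, there is a direction that changes only these and preserves the sum of their means. Move to the boundary in one of the two senses, with expected change zero. At the end, sample from the remaining distributions. Each $s_i$ is then uniform on $T_i$, and always
\[
p_i:=s_1+\dots+s_i\in(4m+1)K'.
\]

Let $X_i=\sum_{h\le i}(T_h\cup\{0\})$, with $X_0=\{0\}$. Then $X_{i-1}$ is disjoint from $-T_i$. For $s\in T_i$ we have $X_i-s\supseteq X_{i-1}$. Let $N_i(s)$ be the set of elements of $(X_i-s)\setminus X_{i-1}$ that lie in $K'$. Consider $s,s'\in T_i$.
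\begin{itemize}
\item If $s'-s\notin X_{i-1}$, then $s'-s\in N_i(s)$.
\item If $s'-s\in X_{i-1}$, then $-s\in N_i(s')$.
\end{itemize}
Each element of each $N_i(s)$ arises at most twice in this way. Thus $\mathbb E|N_i(s_i)|\ge|T_i|/2$.

The sets $X_i-p_i$ increase with $i$, and step $i$ adds $N_i(s_i)-p_{i-1}$, which lies in $(4m+2)K'$. Hence $\sum_i|N_i(s_i)|\le\Omega$. Taking expectations finishes the proof.
\end{proof}

\section{Sensitivity}

We prove Theorem~\ref{thm:core} by induction on $\operatorname{rank}\Gamma$ and then on $D=D(\Gamma)$. Constants in $O(\cdot)$ depend only on $m$ and $\eps$, and $x\lesssim y$ means $x\le y\log^{O(1)}\Delta$. We use the parameters
\[
L=\lceil\log^4\Delta\rceil,\qquad Z_4=\Delta^\eps,\qquad Z_{i-1}=Z_i^{\eps/30}\quad(i=4,3,2,1).
\]
Each $Z_i$ is a fixed power of $\Delta$, so it dominates every factor hidden in $\lesssim$.

Suppose that the theorem fails. Choose $A$ closest to $B$ among the bases of its weight $b\in\Gamma$. Contract $A\cap B$ and delete everything outside $A\cup B$. Now $E$ is the disjoint union of $A$ and $B$, the basis $A$ is the only one of weight $b$, and
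\[
r:=|A|>R(\Gamma)/2\ge Z_4D/2.
\]
Moreover $r\le\Delta^{O(1)}$. To see this, apply Proposition~\ref{prop:lag} to a small generic perturbation of the cost $\chi(A)$. The greedy basis $G$ has $|G\setminus A|=O(D)$ and minimizes this cost on its slice. So $|G\cap A|=O(D^2)$ by Lemma~\ref{lem:lp}, applied to $G$ and $B$.

Let $V_0\subseteq\Gamma$ be the set of weights that occur. We call them \emph{colors}. By Lemma~\ref{lem:det}, $|V_0|=O(D)$. Let $P\subseteq\R^{V_0}$ be the integral base polytope obtained by summing the coordinates of each color, and let $e_\alpha$ denote the unit vectors. A point $x\in P$ is \emph{near-exact} if $Wx-b\in O(1)K$.

By matroid intersection, the preimage in $P_B(M)$ of an integer point of $P$ is an integral polytope. If the point has weight $b$, this preimage is therefore $\{\chi(A)\}$. It follows that
\begin{equation}\label{eq:vertex}
\text{every integer point of $P$ of weight $b$ is a vertex of $P$.}
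\end{equation}

A \emph{box} of \emph{size} $k$ and \emph{radius} $\tau\in\Z_{>0}$ consists of a near-exact integer point $y$ and $k$ disjoint pairs of colors $\{\alpha_i,\beta_i\}$ such that
\[
y+\sum_it_i(e_{\beta_i}-e_{\alpha_i})\in P\qquad\text{whenever all }|t_i|\le\tau .
\]
A \emph{$\pi$-random} set contains each color independently with probability $\pi$.

\subsection{Finding a box}

The bases $A$ and $B$ may have nearly the same color counts. Our first task is to find two near-exact points that do not.

\begin{lemma}\label{lem:segment}
There are near-exact integer points $p,p'\in P$ with $\sum_U|p(U)-p'(U)|\gtrsim r$, where $U$ runs over the cosets of the torsion subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round} it suffices to find real points. Put $\sigma=r/L$. For a set $I$ of cosets, let $X_I$ be the set of elements of $X$ whose weight lies in one of them. We may assume that $\sum_U\bigl||A_U|-|B_U|\bigr|\le\sigma$, since otherwise $A$ and $B$ will do.

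\emph{A face whose weights can be compensated.} Let $\Pi=W(P)$ and $b_0=(W(A)+W(B))/2$. After passing to a face of $P_B(M)$ that contains $A$ and $B$, we may assume that $b_0$ is in the relative interior of $\Pi$. The affine functions $f'\ge0$ on $\Pi$ with $f'(b_0)=1$ form a compact convex set of dimension at most $m$. Let $f$ be its centroid. By the Minkowski--Radon inequality, the set contains $f+(f-f')/m$ along with $f'$. So every $f'$ is at most $(m+1)f$ on $\Pi$, and therefore
\begin{equation}\label{eq:reverse}
b_0-\frac{w-b_0}{(m+1)H}\in\Pi\qquad\text{if }w\in\Pi,\ H>0\text{ and }f(w)\le H.
\end{equation}

Up to a constant, $f\circ W$ is a cost on $E$. Let $E_t$ be the set of elements of cost at most $t$. For any basis, the integral over $t$ of the slack of $E_t$ is its cost minus the minimum cost. For $A$ and $B$ together this is at most $2$. So for a suitable shift $t_0$, the sets $E_t$ with $t\in t_0+(2/\sigma)\Z$ have total slack at most $\sigma$ at $A$ and $B$ together.

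Let $M^*$ be the matroid of the face on which all these sets are tight. It is the direct sum of the minors $(M/S)|J$, where $S$ and $S\cup J$ are consecutive sets of the chain. Its bases are optimal for the rounded cost, so they have $f\le2+2r/\sigma=2+2L$. One of them, $B^*$, has $|B\setminus B^*|\le\sigma$.

\emph{A triangular structure.} Apply Proposition~\ref{prop:lag} to $M$ and a small generic perturbation of $\chi(A)$. Let $G$ be the greedy basis of $M^*$ for the resulting order. In a layer $J$, let $G_1$ and $G_2$ be the greedy bases of $J$ in $M/(A\cap S)$ and in $M/(A\setminus J)$. Then $G\cap J\subseteq G_1$ and $G_2\subseteq G_1$, and $|G_1|-|G_2|$ is at most the slack of $S\cup J$ at $A$. Each color lies within one layer, so every element of $G_2\cap B$ is counted in~\eqref{eq:new}. Hence $|G\cap B|\le\sigma+O(D)\le2\sigma$.

For $X\subseteq G$ and $Y\subseteq E\setminus G$, let $\ex(X,Y)=\rk(Y\mid G\setminus X)$ in $M^*$. This is the size of the largest exchange between subsets of $X$ and $Y$. Like the rank of a submatrix, it is subadditive in each argument, and
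\begin{equation}\label{eq:tri}
\ex(X_1\cup X_2,Y_1\cup Y_2)\ge\ex(X_1,Y_1)+\ex(X_2,Y_2)
\end{equation}
for disjoint sets with $\ex(X_2,Y_1)=0$.

Take $X=G\cap A$ and $Y=B\setminus G$. Comparison with $B^*$ gives $\ex(X,Y)\ge r-6\sigma$. Order the cosets by the value of $\lambda$. Since $G$ is greedy and elements of $A$ cost one more than elements of $B$, we have $\ex(X_U,Y_{U'})=0$ unless $U$ strictly precedes $U'$. For an interval $I$ of cosets this gives $\ex(X,Y)\le|A_{<I}|+|B_{>I}|+\ex(X_I,Y_I)$, and so
\[
\ex(X_I,Y_I)\ge|A_I|-7\sigma .
\]
In particular $|A_U|\le7\sigma$ for each coset. So there are $m+1$ disjoint intervals with $\ex(X_I,Y_I)\ge r/(4m+4)$.

Halve one of these intervals recursively. By subadditivity, $\ex(X_I,Y_I)$ is at most the sum of $\ex(X_{\mathrm{left}},Y_{\mathrm{right}})$ over all splits. There are $O(\log\Delta)$ depths, and the splits of one depth can be combined by~\eqref{eq:tri}. This gives an exchange at $G$ of size $\gtrsim r$ that removes and adds elements in disjoint sets of cosets of $I$.

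Let $q_1,\dots,q_{m+1}$ be the resulting changes of the count vector $g$ of $G$. Choose $\theta$ with $\|\theta\|_1=1$ and $\sum_i\theta_iWq_i=0$. The points $g+\sum_i\theta_i^+q_i$ and $g+\sum_i\theta_i^-q_i$ have the same weight $w$, with $f(w)\le2+2L$, and their coset counts differ by $\gtrsim r$. Mix both with one point of $P$ whose weight is given by~\eqref{eq:reverse}. This yields two points of weight $b_0$ and costs a factor $O(L)$.
\end{proof}

The next lemma turns a long segment into exchanges that work in both directions. For each power of two $t$, let $\Xi_t$ be a $\min(1,L/t)$-random set.

\begin{lemma}\label{lem:classes}
Partition $V_0$ into \emph{units}, each contained in a coset of the torsion subgroup. Let $p,p'\in P$ be near-exact integer points, let $z=p'-p$, and let $\mu=\sum_U\max(z(U),0)$, summed over the units. Let $g\ge2L$ and $V\subseteq V_0$. Suppose that
\[
\|z\|_1\lesssim\mu,\qquad\sum_{\alpha\notin V}|z_\alpha|\le\frac{\mu}{20g},\qquad\mu\ge Z_0g^2|V|>0.
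\]
With probability $1-o(1)$ there are a near-exact integer point $y$, an integer $\tau\gtrsim\mu/(g^2|V|)$ and disjoint sets $T_i\subseteq\{\alpha\in V:|z_\alpha|\ge\tau\}$ such that $y+\tau\sum_i(e_{\beta_i}-e_{\alpha_i})\in P$ for all choices of $\alpha_i,\beta_i\in T_i$, and one of the following holds.
\begin{enumerate}[(a)]
\item For some $t\ge g/2$, each $T_i$ is a subset of $\Xi_t$ of size at least $L/2$, and $\tau\sum_i|T_i|\gtrsim\mu/t$.
\item Each $T_i$ meets at least two units, and $\tau\sum_i|T_i|\gtrsim\mu/g^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The copy matroid of $P$ has a minor that is the disjoint union of bases $A'$ and $B'$, with $\max(-z_\alpha,0)$ and $\max(z_\alpha,0)$ elements of color $\alpha$. Its bases correspond to the integer points of $P$ between $p$ and $p'$. We work in this minor. Let $V_+$ be the union of the units with $z(U)>0$. Let $A'_-$ and $B'_-$ be the elements of $A'$ and $B'$ with colors outside $V_+$, so that $|A'_-|=|B'_-|+\mu$. Put
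\[
r'=|A'|,\qquad\nu=\frac{\mu}{10r'},\qquad\theta=\frac{\nu^2}{100g},\qquad\eta=\frac{\nu^3}{10^4}.
\]
Then $1\lesssim\nu\le1/10$. Let the cost be $0$ on $A'\setminus A'_-$, $1$ on $A'_-$ and $1+\nu$ on $B'$. For each $\beta\in V\cap V_+$ add a \emph{marker} of weight $\beta$ and cost $\nu$. Markers take part in the order but not in the matroid. Make the cost $c$ generic by a negligibly small perturbation.

\emph{The fixed point.} For $\lambda$ without ties, let $G$ be the greedy basis and let $C_\beta$ be the set of elements of color $\beta$ in $B'\setminus G$. For $a\in G$ put
\[
S_a=\{\beta\in V\cap V_+:\ a\in\spn(G_{\prec a}\cup C_\beta)\text{ and the marker of $\beta$ precedes }a\}.
\]
For a fixed set $C$, the set of $a\in G$ with $a\in\spn(G_{\prec a}\cup C)$ has $\rk(C)$ elements, and it grows with $C$. In particular $\sum_a|S_a|\le r'$. We use two kinds of elements $a\in G$.
\begin{itemize}
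\item If $|S_a|\ge g$, then $a$ is \emph{large of type $t$}, where $t\le|S_a|<2t$. Put $H_a=S_a\cap\Xi_t$ and $\eta_a=\eta$.
\item If $0<|S_a|<g$, $a\in A'$ and $W(a)\in V$, then $a$ is \emph{small}. Let $H_a$ consist of $W(a)$ and the first color of $S_a$ in a fixed order of the colors. Put $\eta_a=\eta/g$. Because of the markers, the two colors lie in different units.
\end{itemize}
Only $\Delta^{O(1)}$ orders occur. So with probability $1-o(1)$, for all of them, every large $a$ has $L/2\le|H_a|\le4L$, and $|V\cap\Xi_t|\le2L|V|/t$ for $L\le t\le|V|$. Define
\[
F(\lambda)=W(G)-(1-\theta)W(A')-\theta W(B')+\sum_a\eta_a(\avg H_a-W(a)).
\]
The markers ensure that $\lambda(\avg H_a-W(a))\le2$. As $G$ is greedy, $\lambda(F(\lambda))$ is bounded above.

Breaking ties in another way changes $G$ only in tied elements, and it does not change $\spn(G_{\prec a})$ for untied $a$. Each element that enters or leaves a set $C_\beta$ affects at most one untied $a$. So only $O(1)$ terms of $F$ change. Lemma~\ref{lem:fix} gives a $\lambda$ with $F(\lambda)\in O(1)K$ and $\lambda(F(\lambda))\ge-1$.

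\emph{The sets $S_a$ are large in total.} Let $x_A=\lambda(W(A')-W(G))$, $x_B=\lambda(W(B')-W(G))$ and $s=|G\cap B'|$. Since $\sum_a\eta_a\le\eta r'/g=\theta\mu/1000$, we have $(1-\theta)x_A+\theta x_B\le\theta\mu/400$. Optimality of $G$ gives $x_A\ge\nu s-1$ and $x_B\ge-2r'$. Therefore
\[
x_B\le\mu/100,\qquad s\le\mu/(100g).
\]
By (F1), partition $G\setminus B'$ into sets $X_\beta$ such that each $(G\setminus X_\beta)\cup C_\beta$ is a basis. For $a\in X_\beta$ put $d_a=c_\lambda(a)-\lambda(\beta)$. Some element of $C_\beta$ can replace $a$ in $G$, so $d_a\le1+\nu$ up to the perturbation. Also
\[
\sum_ad_a\ge|A'_-|-s-x_B-1\ge|B'_-|+0.97\mu .
\]
The terms with $\beta\notin V\cap V_+$ contribute at most $|B'_-|+0.16\mu$. Those in which $a$ precedes the marker of $\beta$ contribute at most $0.11\mu$. So there are at least $0.6\mu$ other terms.

Let $G'$ be the part of $G$ before the marker of $\beta$. The number of $a$ with $\beta\in S_a$ is $\rk(C_\beta\mid G')\ge|X_\beta\setminus G'|$. Hence $\sum_a|S_a|\ge0.6\mu$. Elements that are neither small nor large contribute at most $g(s+\mu/(20g))\le0.06\mu$. So we can select a family of elements with $\sum|S_a|\gtrsim\mu$, consisting either of the large elements of one type $t$ or of the small elements. On this family $\sum\eta_a\gtrsim\mu/t$, respectively $\sum\eta_a\gtrsim\mu/g^2$.

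\emph{Exchanges in both directions.} Replace $(\eta_a)$ by a vertex of the polytope of $[0,1]$-vectors with the same $F$ and the same sum on the selected family. Round up its at most $m+1$ fractional entries. By Lemma~\ref{lem:star}, an integer translate of the Minkowski sum of the simplices $\operatorname{conv}\{e_\beta:\beta\in H_a\}$ with $\eta_a=1$ lies in $P$, between $p$ and $p'$. The point given by their barycenters is near-exact.

Let $h$ of these simplices belong to the selected family. View their sets $H_a$ as hyperedges on $V\cap\Xi_t$, respectively on $V$. We remove small cuts, as in Mader's argument for highly connected subgraphs. Start with one class containing all vertices, and write $d=\sum_T(|T|-1)$ for the current classes. While a class can be split in two so that fewer than $h/(2d(1+\ln|V|))$ remaining hyperedges are cut, split it and discard them. Each split lowers $d$ by one, so at most $h/2$ hyperedges are discarded. Let the $T_i$ be the final classes with at least two colors.

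Let $P_i$ be the sum of the remaining simplices inside $T_i$. At the sum of their barycenters, every hyperedge that is cut by a subset of $T_i$ contributes at least $1/(4L)$ to its slack. So every nonempty proper subset has slack at least
\[
\tau=\Bigl\lfloor\frac{h}{8Ld(1+\ln|V|)}\Bigr\rfloor .
\]
Replace each $P_i$ by its part described in (F3), keep all other simplices, and round in the Minkowski sum by Lemma~\ref{lem:round}. This gives $y$. The bounds on $\tau$ and on $\tau\sum_i|T_i|\ge\tau d$ follow from those on $h$ and on the number of vertices.
\end{proof}

We obtain a box from these sets by \emph{thinning}. Choose a power of two $t'$ such that the sets with $t'\le|T_i|<2t'$ hold a $\gtrsim1$ share of $\sum_i|T_i|$. Intersect them with a fresh $\min(1,L/t')$-random set $\Xi'_{t'}$, and pair up the surviving colors within each set. With probability $1-o(1)$, each set gives at most $2L$ pairs, and by convexity we get a box with
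\begin{equation}\label{eq:thin}
\text{radius }\lfloor\tau/(2L)\rfloor\quad\text{and size }\gtrsim\sum_i|T_i|/t'.
\end{equation}
The size is at least $L/6$ if $t'\ge L$, and also in case (a).

\subsection{What a box corrects}

A \emph{cube} is the set of all $\{0,\pm1\}$-combinations of $O(\log\Delta)$ moves. Given linearly independent $v_1,\dots,v_j$, we write $\|x\|$ for the largest absolute coordinate of $x$ in this basis. If $j=0$, then $\|x\|=0$.

\begin{lemma}\label{lem:add}
There is $L_1=\log^{O(1)}\Delta$ with the following property. Let $\Sigma$ be a multiset of at least $Z_0$ moves that are nonzero in $\Gamma$. Then there are $\Sigma'\subseteq\Sigma$ generating a subgroup $\Lambda$, linearly independent $v_1,\dots,v_j\in\Sigma'$ generating a subgroup of finite index $\delta$ in $\Lambda$, and a cube $S$ generating $\Lambda$, such that:
\begin{enumerate}[i)]
\item $\Sigma'$ and $S$ each contain at least half of the members of $\Sigma$;
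\item $|S|\lesssim\delta$, and $\|s\|\le2$ for all $s\in\Sigma'$;
\item if $x\in\Lambda$ and $h:=L_1(\|x\|+\delta/|S|)\le|\Sigma|/L$, then $x$ is a signed sum of at most $h$ members of $\Sigma'$, each used once. This remains true after any $|\Sigma|/L$ members are deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
A set is \emph{dissociated} if its subset sums are distinct. If $\ell$ moves are dissociated, then $2^\ell\le(4\ell\Delta+1)^m$, so $\ell=O(\log\Delta)$. The cube of a maximal dissociated subset contains the whole set.

Let $\Sigma_0=\Sigma$, and obtain $\Sigma_{i+1}$ by removing a maximal dissociated subset $Q_i$ from $\Sigma_i$, for as long as half of $\Sigma$ remains. Let $\delta_i\le D$ be the largest finite index in $\langle\Sigma_i\rangle$ of a subgroup generated by linearly independent members of $\Sigma_i$. If $i<i'$ and the ranks agree, then $\delta_i\ge[\langle\Sigma_i\rangle:\langle\Sigma_{i'}\rangle]\,\delta_{i'}$.

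The rank and $\lfloor\log_2\delta_i\rfloor$ take only $O(\log\Delta)$ pairs of values. So they agree for some $i,i'$ with $i'-i\ge2|\Sigma|/L$. Then $\Sigma'=\Sigma_i$ and $\Sigma_{i'}$ generate the same group $\Lambda$. Let $v_1,\dots,v_j\in\Sigma_{i'}$ attain $\delta=\delta_{i'}$, and let $S$ be the cube of $Q_{i'}$. This gives i), and Cramer's rule gives $\|s\|\le2$ on $\Sigma'$.

Elements of $S$ have norm $O(\log\Delta)$, so each coset of $\langle v_1,\dots,v_j\rangle$ contains $\lesssim1$ of them. Thus $|S|\lesssim\delta$. The Cayley graph of $S$ on the $\delta$ cosets is connected and has closed neighborhoods of size $\gtrsim|S|$, so its diameter is $\lesssim\delta/|S|$. First reach the coset of $x$, and then add multiples of the $v_l$. This writes $x$ as a sum of $\lesssim\|x\|+\delta/|S|$ elements of $\pm\Sigma_{i'}$, with repetitions. Each summand lies in the cube of each of $Q_i,\dots,Q_{i'-1}$. At least $|\Sigma|/L$ of these sets survive the deletion, and we use a different one for each summand.
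\end{proof}

Consider a box of radius $\tau\gtrsim Z_1$. Apply the lemma to $\lfloor\tau/4\rfloor$ copies of each difference $\beta_i-\alpha_i$, and discard the pairs whose difference does not occur in $\Sigma'$. At least half of the pairs remain. Let $k$ be their number. Let $u$ be the largest number of colors $\beta_i$ in a translate of $\Lambda_1=\{x\in\Lambda:\|x\|\le1\}$ by a color, and put
\[
D'=D(\Gamma/\Lambda),\qquad R'=R(\Gamma/\Lambda),\qquad
\Theta=\frac{R'D}{\delta D'}+\frac D{|S|}+\frac{uD}{\delta}.
\]
By Lemma~\ref{lem:det}, $R'\le\Theta$, and each $x\in\Lambda$ that lies in $O(R')K$ has $\|x\|=O(\Theta)$.

Since $\Lambda\ne0$, the induction hypothesis applies to $\Gamma/\Lambda$. Combine it with Lemmas~\ref{lem:lp} and~\ref{lem:round}. It follows that in the copy matroid of $P$, every basis whose count vector lies in the box is within distance $O(R')$ of a basis with weight in $b+\Lambda$.

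Call an integer point $y^*$ \emph{correctable} if
\begin{itemize}
\item $Wy^*-b\in\Lambda$ and $L_1(\|Wy^*-b\|+\Theta)\le k\tau/(5L)$, and
\item for some set $I$ of all but at most $k/L$ pairs, $y^*+\sum_{i\in I}t_i(e_{\beta_i}-e_{\alpha_i})\in P$ whenever all $|t_i|\le\tau/2$.
\end{itemize}
\emph{There is no correctable point.} Indeed, Lemma~\ref{lem:add} would give integers $|t_i|\le\tau/4$ that lead to a point of weight $b$. This point is not a vertex of $P$, contrary to~\eqref{eq:vertex}.

\subsection{Keeping the box}

The following lemma is the heart of the proof. We keep the notation just introduced.

\begin{lemma}\label{lem:keep}
We have $\Theta>\tau/Z_0$. Moreover, there is $\gamma\gtrsim1$ such that the following holds for every prescribed $C'=\log^{O(1)}\Delta$. If $k\ge Z_0/4$ and $\Theta\le k\tau/Z_0$, then there are a near-exact integer point $x\in P$ and numbers $|d'_i|\le\tau$ with
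\[
\sum_i|d'_i|\ge\gamma k\tau,\qquad\Bigl\|x-y-\sum_id'_ie_{\beta_i}\Bigr\|_1\le k\tau/C'.
\]
\end{lemma}
\begin{proof}
Suppose that $\Theta\le\tau/Z_0$. A set of colors that splits $s$ pairs has slack at least $s\tau$ at $y$. For $s\ge1$ it keeps slack $s\tau/2$ at every point within distance $O(R')$ of $y$. So the point given by the induction hypothesis is correctable, a contradiction.

For the second claim, put
\[
\eta=\frac1{100LL_1},\qquad\zeta=\frac\eta{100L},\qquad\gamma=\zeta\eta^2/3,
\]
and let $C=\log^{O(1)}\Delta$ be an integer that is sufficiently large compared with $C'$, $L_1$ and $1/\gamma$.

\emph{Step 1: a random corner and a random cost.} We work in the copy matroid of $P$ and number the copies of each color. For $\sigma\in\{\alpha_i,\beta_i\}$, let $E_i^\sigma$ consist of the copies of $\sigma$ numbered $y_\sigma-\tau+1,\dots,y_\sigma+\tau$. Put $E_i=E_i^{\alpha_i}\cup E_i^{\beta_i}$, and call all other elements \emph{outer}.

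Choose $\sigma_i\in\{\alpha_i,\beta_i\}$ and $\xi_i\in[0,1]$, all uniformly and independently. Let $Q$ consist of the sets $E_i^{\sigma_i}$ and of the outer copies of each color $\alpha$ with number at most $y_\alpha$. Its count vector is a corner of the box, so $Q$ is a basis. Define
\[
c(e)=\begin{cases}\xi_i-\zeta&e\in E_i\cap Q,\\ \xi_i+\zeta&e\in E_i\setminus Q,\end{cases}
\qquad
c(e)=\begin{cases}-C&e\in Q\text{ outer},\\ C&e\notin Q\text{ outer},\end{cases}
\]
and make $c$ generic by a perturbation of total size less than $\zeta/10$.

Extend the coordinates with respect to $v_1,\dots,v_j$ to a linear map $\varphi:\Gamma_\R\to\R^j$. Give each color $\beta$ the coarse weight
\[
\wt W(\beta)=(\beta+\Lambda,\lfloor C\varphi(\beta)\rfloor)\in\Gamma/\Lambda\times\Z^j,
\]
except that $\alpha_i$ receives the coarse weight of $\beta_i$. The second component, divided by $C$, approximates $\varphi$ within $3$ on the colors $\alpha_i$ and within $1/C$ on all others. Differences of coarse weights lie in
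\[
K'=\{(x+\Lambda_\R,w):x\in K,\ \|w-C\varphi(x)\|_\infty\le6C\}.
\]
If a group element $(g,w)$ lies in $(4m+2)K'$, then the $\delta$ elements of the coset $g$ with $\varphi\in w/C+[0,1)^j$ lie in $O(1)K$. Each element of $\Gamma$ arises from $C^j$ pairs $(g,w)$. Hence $\Omega\lesssim D/\delta$ in Proposition~\ref{prop:lag}.

Let $B_1$ be a basis with weight in $b+\Lambda$ and $|B_1\oplus Q|=O(R')$. Let $Y$ be a cheapest basis with $\wt W(Y)=\wt W(B_1)$. Write its count vector as
\[
y'=y+w+\sum_it_i(e_{\beta_i}-e_{\alpha_i}),\qquad w=o+\sum_id_ie_{\beta_i}.
\]
Here $d_i=|Y\cap E_i|-2\tau$, $t_i=\tau-|Y\cap E_i^{\alpha_i}|$, and $o$ is the change from $Q$ on the outer elements. Note that $|d_i|\le2\tau$ and $|t_i|\le\tau$.

Suppose that $Y\oplus Q$ has $n_1$ elements in the sets $E_i$ and $n_2$ outer elements. Then $c(Y)\le c(B_1)$ gives
\begin{equation}\label{eq:cost}
\zeta n_1+Cn_2\le\sum_i|d_i|+O(CR').
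\end{equation}
In particular $\|o\|_1=O(k\tau/C)$. The vector $w$ has coarse weight $\wt W(B_1)-\wt W(Q)$. Also, $Wy+W(B_1)-W(Q)-b$ lies in $\Lambda$ and in $O(R')K$. Therefore $\omega:=W(y+w)-b$ lies in $\Lambda$, and
\begin{equation}\label{eq:err}
\|\omega\|\le\sum_i|d_i|/C+3\|o\|_1+O(\Theta)=O(k\tau/C).
\end{equation}

\emph{Step 2: the minimizer moves away.} Suppose that $\sum_i|d_i|\ge3\gamma k\tau$ for some outcome. By~\eqref{eq:err} and Lemma~\ref{lem:add}, there are $|t'_i|\le\tau/4$ with $\sum_it'_i(\beta_i-\alpha_i)=-\omega$ and $\sum_i|t'_i|=O(L_1k\tau/C)$. The point
\[
\tfrac13y'+\tfrac23\Bigl(y+\sum_i\tfrac{t'_i-t_i}2(e_{\beta_i}-e_{\alpha_i})\Bigr)
=y+\tfrac13\Bigl(w+\sum_it'_i(e_{\beta_i}-e_{\alpha_i})\Bigr)
\]
lies in $P$ and has weight $(2Wy+b)/3$. At most $2k+\|o\|_1$ of its coordinates are fractional. Rounding it by Lemma~\ref{lem:round} proves the lemma with $d'_i=d_i/3$.

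So we assume from now on that always $\sum_i|d_i|<\zeta\eta^2k\tau$, and we construct a correctable point. By~\eqref{eq:cost}, $|Y\oplus Q|\le2\eta^2k\tau$.

\emph{Step 3: two events that hold for all multipliers.} Fix a linear form $\lambda$ on the coarse weights. Define the \emph{level} of an element of $E_i$ as $h_i=\xi_i+\lambda(\wt W(\beta_i))$. The level of an outer element is its unperturbed cost $c_\lambda$. Put
\[
\rho_i^\sigma(t)=2\tau-\rk\bigl(E_i^\sigma\bigm|\{e\notin E_i:\text{the level of $e$ is less than }h_i+t\}\bigr).
\]
This does not depend on $\sigma_1,\dots,\sigma_k$. When the other $\xi_l$ are fixed, it is a nondecreasing function of $\xi_i+t$. Call $i$
\begin{itemize}
\item \emph{blocked} if $\rho_i^\sigma(-4\zeta)>\tau/10$ for some $\sigma$;
\item \emph{critical} if $\rho_i^\sigma(-4\zeta)\le\tau/10<\rho_i^\sigma(4\zeta)$ for some $\sigma$.
\end{itemize}
We claim that the following hold with probability $1-O(2^{-L})$.
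\begin{enumerate}[(E1)]
\item If at least $\eta k$ indices are blocked, then at least $\eta k/4$ indices have $\rho_i^{\sigma_i}(-4\zeta)>\tau/10$.
\item Fewer than $\eta k$ indices are critical.
\end{enumerate}
For (E1), condition on $\xi$ and apply Chernoff's bound.

For (E2), call $(i_1,\dots,i_L)$ a \emph{chain} if all its indices are critical and $h_{i_{l+1}}>h_{i_l}+4\zeta$ for all $l$. In a chain, $i_l$ is still critical after $E_{i_{l+1}},\dots,E_{i_L}$ are deleted from the matroid. This last event does not depend on $\xi_{i_{l+1}},\dots,\xi_{i_L}$. Given all variables but $\xi_{i_l}$, it has probability at most $16\zeta$. Integrating from $l=L$ down to $1$ shows that the expected number of chains is at most $(16\zeta k)^L$.

By Chernoff's bound we may assume that each $h_i$ is within $4\zeta$ of at most $17\zeta k$ levels $h_l$. Then $\eta k$ critical indices give at least $(\eta k/2)^L/L!$ chains. By Markov's inequality this has probability at most $(32\zeta L/\eta)^L\le2^{-L}$. The claim follows.

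The difference between a level and $h_i$ is the sum of a term in $[-1,1]$ that depends only on $\xi$, and one of $\Delta^{O(1)}$ fixed affine functions of $\lambda$. Comparing these functions with the multiples of $\zeta$ in $[-3,3]$ divides the space of multipliers into $\Delta^{O(1)}$ cells. If $\lambda$ and $\hat\lambda$ lie in one cell, then the corresponding functions satisfy
\begin{equation}\label{eq:net}
\hat\rho_i^\sigma(-4\zeta)\le\rho_i^\sigma(-3\zeta),\qquad\rho_i^\sigma(3\zeta)\le\hat\rho_i^\sigma(4\zeta).
\end{equation}
Choose one $\hat\lambda$ in each cell, and fix an outcome in which (E1) and (E2) hold for all of them.

\emph{Step 4: most pairs are good.} Apply Proposition~\ref{prop:lag} to $Y$, $c$ and $\wt W$. Let $\lambda$ be the multiplier and $G$ the greedy basis. Then $|Q\setminus G|\le3\eta^2k\tau$.

The set $G\cap E_i$ is independent over all elements of level less than $h_i-3\zeta$, since they precede $E_i$. So $\rho_i^{\sigma_i}(-3\zeta)\le|E_i^{\sigma_i}\setminus G|$, and this exceeds $\tau/10$ for at most $30\eta^2k<\eta k/4$ indices. By~\eqref{eq:net}, (E1) and (E2), all but $2\eta k$ indices satisfy
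\begin{equation}\label{eq:free}
\rho_i^\sigma(3\zeta)\le\tau/10\qquad\text{for both }\sigma\in\{\alpha_i,\beta_i\}.
\end{equation}

Let $Y_i=\{a\in Y:c_\lambda(a)<h_i+\frac32\zeta\}$ and $\kappa_i=\rk(E_i\mid Y_i)$. Then $\kappa_i$ counts the $a\in Y\setminus Y_i$ that lie in $\spn(Y_{\prec a}\cup E_i)$. Each such $a$ comes after $E_i$, so $\wt W(\beta_i)\in S_a$. At most $u$ indices share a coarse weight. Hence $\sum_i\kappa_i\le2u\Omega\lesssim\Theta$.

Call $i$ \emph{good} if it satisfies~\eqref{eq:free}, $\kappa_i\le\tau/10$ and $|d_i|\le\tau/10$. All but $4\eta k$ indices are good.

\emph{Step 5: the good pairs can be used together.} Let $U$ be a set of colors, and number the good pairs that $U$ splits as $1,2,\dots$ by increasing $h_i$. For such a pair, let $\sigma$ be its color in $U$ and let $\sigma'$ be the other one. Put $C_i=E_i^\sigma\setminus Y$, and let $X$ be the union of the sets $E_i^{\sigma'}\cap Y$. For $Y'\subseteq Y$ and any set $J$, define
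\[
\psi(J,Y')=\rk(J\mid Y'\setminus X)-\rk(J\mid Y').
\]
This equals $|X\cap Y'|-\rk(X\cap Y'\mid J\cup(Y'\setminus X))$, so it is nondecreasing in $J$ and in $Y'$. The slack of $U$ at $y'$ is at least $\rk(\bigcup_iC_i\mid Y\setminus X)=\psi(\bigcup_iC_i,Y)$.

Write $C_{<i}$ and $C_{\le i}$ for the initial unions of the sets $C_i$. Then
\begin{align*}
\psi(C_{\le i},Y_i)-\psi(C_{<i},Y_i)
&=\rk(C_i\mid C_{<i}\cup(Y_i\setminus X))-\rk(C_i\mid C_{<i}\cup Y_i)\\
&\ge|C_i|-\rho_i^\sigma(3\zeta)-\kappa_i .
\end{align*}
Here we used that each element of $C_{<i}\cup(Y_i\setminus X)$ either lies in $E_i^\sigma\cap Y$, or lies outside $E_i$ and has level less than $h_i+3\zeta$. Summing over $i$ and using monotonicity, we find that the slack of $U$ at $y'$ is at least $\sum_i(|C_i|-\tau/5)$.

Put $y^*=y'-\sum_{i\text{ good}}t_i(e_{\beta_i}-e_{\alpha_i})$. Going from $y'$ to $y^*$ and then moving each good pair by at most $\tau/2$ increases the count of $U$ by at most $\sum_i(|C_i|-\tau/2+|d_i|)$. This does not exceed the slack, so all these points lie in $P$. Finally, $Wy^*-b\in\Lambda$ and $\|Wy^*-b\|\le\|\omega\|+8\eta k\tau$. By~\eqref{eq:err} and the choice of $\eta$, the point $y^*$ is correctable. This contradiction proves the lemma.
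\end{proof}

\subsection{The proof of Theorem~\ref{thm:core}}

For $\Psi\ge1$, let $\mathcal B(\pi,\Psi)$ be the following statement.
\begin{quote}
With probability $\gtrsim1$, a $\pi$-random set contains all colors of a box whose size $k$ and radius $\tau$ satisfy $k\tau\ge\pi r/\Psi$, $\tau\gtrsim Z_1$ and, unless $\pi=1$, $k\ge L/6$.
\end{quote}
We apply the next lemma only a bounded number of times. So the implicit constants may grow from one application to the next.

\begin{lemma}\label{lem:descent}
Suppose that $\mathcal B(\pi,\Psi)$ holds, that $Z\ge Z_0$ and that $\Psi^2Z^6\le Z_4$. Suppose also that either $\pi\le(\Psi Z)^{-10/\eps}$, or $\pi=1$ and no difference $\beta_i-\alpha_i$ of the box is torsion. Then $\mathcal B(\pi',\Psi')$ holds for some $\pi'\le\pi/Z$ and $\Psi'\lesssim\Psi$.
\end{lemma}
\begin{proof}
With probability at least $1-1/\Delta$, the $\pi$-random set $\Xi$ has two further properties.
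\begin{enumerate}[i)]
\item For every cube $S$ and integer $\tau\ge1$, there are at most $\max(L/20,\,12\pi^2|S|r/\tau)$ disjoint pairs in $\Xi$ whose differences lie in $S$ and whose colors each occur at least $\tau$ times in $E$.
\item For every set $\Lambda_1$ that can arise from Lemma~\ref{lem:add} and every color $\beta$, we have $|\Xi\cap(\beta+\Lambda_1)|\le\max(L,6\pi|\Lambda_1|)$.
\end{enumerate}
Indeed, the expected number of pairs in i) is at most $a=2\pi^2|S|r/\tau$. So $s\ge6a$ disjoint pairs exist with probability at most $a^s/s!\le2^{-s}$. The same estimate gives ii). There are only $\exp(O(\log^2\Delta))$ choices of $S$, $\tau$, $\Lambda_1$ and $\beta$.

Fix such a set $\Xi$ that contains a box as in $\mathcal B(\pi,\Psi)$. If the box has at least $Z^2$ pairs, keep only those with $\beta_i$ in a fresh $(1/Z)$-random set $\Xi''$. With probability $1-o(1)$, at least a $1/(2Z)$ share remains. Now apply Lemma~\ref{lem:add} and discard pairs as before. In either case
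\[
k\tau\gtrsim\pi r/(\Psi Z).
\]
Half of the pairs to which Lemma~\ref{lem:add} was applied have their difference in $S$. So i) gives
\[
\delta\gtrsim|S|\gtrsim\frac1{\pi\Psi Z},
\]
where the second inequality is trivial if $\pi=1$. Since $|\Lambda_1|\le3^j\delta$, property ii) gives $u\lesssim1+\pi\delta$. Hence $\Theta\lesssim\pi\Psi Z\,DR'/D'$. Using $2r>R(\Gamma)$ and $D\ge\delta D'$, we obtain
\[
\frac\Theta{k\tau}\lesssim\Psi^2Z^2\,\frac{DR'}{D'R(\Gamma)}\le\frac{\Psi^2Z^2}{\Delta^{\eps j}\delta^\eps}.
\]
If $j\ge1$, the denominator is at least $Z_4\ge\Psi^2Z^6$. If $j=0$, the differences are torsion, so $\pi\le(\Psi Z)^{-10/\eps}$ and $\delta^\eps\gtrsim(\Psi Z)^9$. In both cases $\Theta\le k\tau/Z^3$.

The first claim of Lemma~\ref{lem:keep} now gives $k>Z^2$. In particular, the sampling with $\Xi''$ did take place. The second claim gives a point $x$.

Apply Lemma~\ref{lem:classes} to $y$ and $x$, with single colors as units, $V=\{\beta_1,\dots,\beta_k\}$ and $g=2L$. For large $C'$ its hypotheses hold, with $\mu\ge\gamma k\tau/3$. Its output has a parameter $\tau'\gtrsim\tau$. In case (b),
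\[
k\tau\lesssim\tau'\sum_i|T_i|\le\sum_i\sum_{\alpha\in T_i}|x_\alpha-y_\alpha|\le\tau\sum_i|T_i|+k\tau/C'.
\]
The hidden factor does not depend on $C'$, so $\sum_i|T_i|\gtrsim k$ for large $C'$. Thus thinning gives a box of size at least $L/6$ in both cases.

Put $t=1$ in case (b). By~\eqref{eq:thin}, size times radius of the new box is $\gtrsim\pi r/(\Psi Ztt')$. Its colors lie in $\Xi\cap\Xi''\cap\Xi_t\cap\Xi'_{t'}$. Some fixed pair $(t,t')$ occurs with probability $\gtrsim1$. For this pair the intersection is a $\pi'$-random set, where $\pi'\le\pi/Z$ and $\pi'\le L^2\pi/(Ztt')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Apply Lemma~\ref{lem:classes} to the points of Lemma~\ref{lem:segment}, with the cosets of the torsion subgroup as units, $V=V_0$ and $g=Z_1$. We get $\tau\gtrsim r/(Z_1^2D)\ge Z_1$. Then thin the sets. Some outcome, consisting of the case and the values $t,t'$, has probability $\gtrsim1$.
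\begin{itemize}
\item In case (a), $\mathcal B(\pi,\Psi)$ holds with $\pi\lesssim1/Z_1$ and $\Psi\lesssim1$.
\item In case (b) with $t'\ge Z_2$, it holds with $\pi\lesssim1/Z_2$ and $\Psi\lesssim Z_1^2$.
\item In case (b) with $t'<Z_2$, we do not thin. Instead we take from each $T_i$ one pair of colors in different units. This gives $\mathcal B(1,\Psi)$ with $\Psi\lesssim Z_1^2Z_2$ and no torsion differences. Lemma~\ref{lem:descent} with $Z=Z_3$ then gives $\mathcal B(\pi,\Psi)$ with $\pi\le1/Z_3$ and $\Psi\lesssim Z_1^2Z_2$.
\end{itemize}
In all three cases $\pi\le(\Psi Z_0)^{-11/\eps}$ and $\Psi\le Z_2^2$. So we can apply Lemma~\ref{lem:descent} with $Z=Z_0$ any fixed number of times. After $O(1)$ applications, $\pi\le\Delta^{-m-1}$. There are only $O(\Delta^m)$ colors, so a $\pi$-random set is then nonempty with probability $O(1/\Delta)$. This contradicts $\mathcal B(\pi,\Psi)$.
\end{proof}

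\section{Lower bounds}\label{sec:lower}

The exponents are attained by the usual examples from integer programming. A bounded nonnegative integer variable is modeled by a direct sum of parallel pairs. In each pair, one element has weight zero and the other has the column of the variable as its weight. Let $B$ be the basis of all zero elements, and consider the system
\[
\Delta x_0-(\Delta-1)x_1=-1,\qquad x_{i+1}-\Delta x_i=0\quad(1\le i<m),
\]
with $\Delta\ge2$ and sufficiently large upper bounds. It has an integer solution with $x_1=\Delta-1$. Every integer solution has $x_1\equiv-1\pmod\Delta$, and so $x_m\ge(\Delta-1)\Delta^{m-1}$. On the other hand, $B$ misses the target by $1$, and a vertex of the relaxation that minimizes $\sum_ix_i$ has $x_1=1/(\Delta-1)$. So a term of order $\Delta^m$ is necessary in Theorems~\ref{thm:sens} and~\ref{thm:prox}. Replacing the first equation by $x_1=\mu$ forces $x_m=\mu\Delta^{m-1}$, so the second term of Theorem~\ref{thm:sens} is necessary too.

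For the lower bound in Theorem~\ref{thm:alg} we use paving matroids, as Doron-Arad, Kulik and Shachnai~\cite{DKS} do. Take one element for each of the $N$ weight vectors. Some target is attained by a family $\mathcal F$ of at least $2^N/((N+1)(2N\Delta+1)^m)$ sets of size $\lfloor N/2\rfloor$. The weights are distinct, so no two of these sets differ by a single exchange. Hence deleting any subfamily of $\mathcal F$ from the bases of the uniform matroid leaves a matroid. An algorithm must distinguish the deletion of all of $\mathcal F$ from the deletion of all but one unknown member, and only a query of that member does so. This takes a constant fraction of $|\mathcal F|\ge2^{N-O(m\log N)}$ queries, even with randomization.

\end{document}
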